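# Optimal localisation of a sparse change in regression with arbitrary dense coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a Gaussian linear model with $n>p$ whose coefficient vector is arbitrary and undergoes one $k$-sparse change of size $\rho$. We show that the minimax error for locating the change is of order $1\vee\kappa^{-1}$, where $\kappa=(1-p/n)\rho^2/\sigma^2$. A profile Lasso attains this rate in finite samples, without sample splitting, even when $p/n\to1$. We also find its limit distribution. The signal condition is of order $k\log(ep/k)$, up to an additive $\log\log n$, and we prove that the order $k\log(ep/k)$ is necessary for this rate.

## 1. The problem and previous results

We observe
$$y_i=x_i^\top\beta+x_i^\top\delta\,\mathbf 1\{i\le z\}+\varepsilon_i,\qquad i=1,\dots,n,$$
where the $x_i\sim N_p(0,\Sigma)$ and $\varepsilon_i\sim N(0,\sigma^2)$ are all independent, and $n>p$. The covariance is unknown and satisfies $K^{-1}I\preceq\Sigma\preceq KI$. The change satisfies $1\le\|\delta\|_0\le k\le p$. **Nothing is assumed about $\beta\in\mathbb R^p$.** The aim is to estimate $z$. Write
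$$m=n-p,\quad \eta=\frac mn,\quad \rho^2=\delta^\top\Sigma\delta,\quad \kappa=\frac{\eta\rho^2}{\sigma^2},\quad \ell=k\log\frac{ep}{k},$$
and put $\Delta_t=\min(t,n-t)$ and $\Delta=\Delta_z$.

**Unrestricted $\beta$.** Gao and Wang [1] introduced this problem. They assume that $\Sigma=I$, that $\sigma=1$ is known, that $\rho\le2$, and that $p/n$ and $z/n$ have limits in $(0,1)$. With sample splitting, their Theorem 5 gives, almost surely for large $n$,
$$|\hat z-z|\lesssim \sqrt{nk}\,(\log p)^2/\rho. \tag{1}$$
This is informative when $n\rho^2\gg k\log^4p$. They ask whether the rate can be improved. It is the best bound I know of that is uniform in $\beta$ when $p\asymp n$.

**Bounds that depend on the size of $\beta$.** Cho, Kley and Li [2] and Cho and Li [3] scan the covariances between $x_i$ and $y_i$, and allow $p\ge n$. Let $\Psi=\max\{\sigma,\|\Sigma^{1/2}\beta\|,\|\Sigma^{1/2}(\beta+\delta)\|\}$. Their McScan estimator satisfies [3]
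$$|\hat z-z|\lesssim \Psi^2\log(p\log n)/\|\Sigma\delta\|_\infty^2,$$
provided the right side is at most a small multiple of $\Delta$. The paper [3] also treats dense changes and gives a refinement step that gains up to a factor $\sqrt p$. Its signal conditions scale with $\Psi^2$, which is of order $p$ when $\beta$ has entries of order one.

**Other settings.** When both regression vectors are sparse, Rinaldo et al. [4] give nearly matching upper and lower bounds. In that setting Xu, Wang, Zhao and Yu [5] obtain the rate $O_P(\rho^{-2})$ and limit laws. Limit laws for fixed $p$ are classical [6]. For $p\asymp n$, Arpino and Venkataramanan [7] characterise the error of a sample-weighted estimator on the scale $n$.

## 2. New results

Let $X$ and $Y$ be the design matrix and response vector. Let $P$ be the orthogonal projection onto $\operatorname{col}(X)^\perp$, and let $D_t$ be the projection of $\mathbb R^n$ onto its first $t$ coordinates. With $W_t=PD_tX$ we have
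$$PY=W_z\delta+P\varepsilon .$$
This is the complementary sketch of [1], and it does not involve $\beta$.

Let $\hat\sigma>0$ be any function of the Gram matrix $(X,Y)^\top(X,Y)$. Examples are the constant $\sigma$, if it is known, and $\|PY\|/\sqrt m$. Put $\pi_\sigma=\mathbb P(\hat\sigma/\sigma\notin[1/3,3])$. For a tuning parameter $L>0$ define
$$\lambda_t=\hat\sigma\sqrt{L\eta\Delta_t},\qquad F(t,d)=\|PY-W_td\|^2+2\lambda_t\|d\|_1,$$
$$F(t)=\min_{d\in\mathbb R^p}F(t,d),\qquad \hat z\in\operatorname*{argmin}_{1\le t\le n-1}F(t).$$
Computing $\hat z$ takes $n-1$ Lasso fits. It is a variant of Algorithm 2 of [1], for which no guarantee is given there. Profiling a Lasso objective over the change location also appears in [8].

Throughout, $q=kL$.

**Theorem 1 (finite-sample bound).** There are constants $C_0,C,c>0$, depending only on $K$, with the following property. If
$$q\ge C_0\{\ell+\log\log(8n)\}\qquad\text{and}\qquad \min(m,\Delta,\kappa\Delta)\ge C_0q, \tag{2}$$
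then for every $\beta\in\mathbb R^p$ and every integer $H\ge1$,
$$\mathbb P(|\hat z-z|\ge H)\le Ce^{-c(\kappa\wedge1)H}+Ce^{-cq}+\pi_\sigma .$$
If $\rho\le2\sigma$ and $\hat\sigma=\|PY\|/\sqrt m$, then also $\pi_\sigma\le Ce^{-cq}$.

The choice $L=C_0\log(ep\log(8n))$ meets the first condition in (2) without knowledge of $k$. If $\rho\le2\sigma$, then $\kappa\Delta\le4\min(m,\Delta)$, so the second condition reduces to $\kappa\Delta\gtrsim q$.

**Theorem 2 (limit laws).** Consider a sequence of models with $K$ fixed, satisfying (2), $\min(m,\Delta,\kappa\Delta)/q\to\infty$ and $\pi_\sigma\to0$.

(a) If $\kappa\to0$, then
$$\kappa(\hat z-z)\Rightarrow\operatorname*{argmax}_{x\in\mathbb R}\{\mathbb B(x)-|x|/2\},$$
where $\mathbb B$ is a two-sided standard Brownian motion. If $\hat\sigma/\sigma\to1$ in probability, then $\kappa$ may be replaced on the left by
$$\hat\kappa=\frac{n\{\|PY\|^2-F(\hat z)\}}{\hat\sigma^2\,\hat z(n-\hat z)},$$
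which yields asymptotically exact confidence intervals for $z$.

(b) If $\kappa\to\kappa_0\in(0,\infty)$, then $\hat z-z\Rightarrow\operatorname{argmin}_{h\in\mathbb Z}\Gamma(h)$. Here $\Gamma(0)=0$ and
$$\Gamma(\pm h)=\sum_{i=1}^h\big(\kappa_0\gamma_{\pm i}^2+2\sqrt{\kappa_0}\,\gamma_{\pm i}\xi_{\pm i}\big),$$
with independent standard normal variables $\gamma_i,\xi_i$.

(c) If $\kappa\to\infty$, then $\mathbb P(\hat z=z)\to1$.

These are the limit laws of the maximum likelihood estimator that knows $\beta$ and $\delta$, but with $\sigma^2$ replaced by $\sigma^2/(1-p/n)$.

For the lower bounds, let $\Sigma=I$ and $\sigma$ be known, and fix an integer $1\le\Delta_0\le n/4$. Define
$$\mathcal R(H)=\inf_{\tilde z}\ \sup\ \mathbb P(|\tilde z-z|\ge H).$$
The infimum is over all estimators. The supremum is over $\beta\in\mathbb R^p$, $k$-sparse $\delta$ with $\|\delta\|=\rho$, and $z$ with $\Delta_z\ge\Delta_0$.

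**Theorem 3 (lower bounds).**

(a) For integers $1\le H\le n/4$, we have $\mathcal R(H)\ge\frac14e^{-2\kappa H}$. This holds even if $\delta$ is known.

(b) Suppose that $\min(m,\Delta_0)/\ell\to\infty$ and $\kappa\Delta_0\to\infty$, but $\kappa\Delta_0/\ell\to0$. Then $\mathcal R(R/\kappa)\to1$ for every fixed $R>0$.

**What is gained.**

- In the regime of [1], take $L$ to be a large multiple of $\log p$. Theorem 1 replaces (1) by $O_P(\rho^{-2})$, and by $O(\rho^{-2}\log p)$ almost surely, using Borel–Cantelli. It requires only $n\rho^2\gtrsim k\log p$. For a change of constant size, the error bound falls from $\sqrt{nk}\log^2p$ to $O_P(1)$.
- Theorems 1 and 3(a) identify the minimax rate as
$$1\vee\frac{n}{n-p}\,\frac{\sigma^2}{\rho^2}.$$
It contains no factor $\Psi$, $k$ or $\log p$. Both segments may be shorter than $p$, and $n-p$ may be as small as a multiple of $\ell+\log\log(8n)$.
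- Theorem 3(b) shows that this rate cannot be attained when $\kappa\Delta\ll k\log(ep/k)$. It covers all sparsity levels, including $k\gg\sqrt p$.

**Scope.** The results concern one change and Gaussian data. I do not prove that the $\log\log n$ term is necessary, nor that the conditions on $m$ and $\Delta$ are necessary when $\rho\gg\sigma$. If $\beta$ is known to be small or sparse, the methods of [2–5] also apply when $p\ge n$, whereas this one does not.

**Idea of the proof.** We compare every pair $(t,d)$ with the Lasso solution at the true location $z$. That solution is unchanged if the observations are rotated within each true segment. Its fitted values and residuals therefore behave like fixed vectors under an independent random rotation, and this replaces sample splitting. A related conditioning, for the design alone, is used in [1, Lemma 12].

## 3. Geometry of the sketch

By scaling we take $\sigma=1$. Constants $c,C>0$ depend only on $K$ and may change between occurrences. Put $s=Mk$ and $t_0=\lceil q\rceil$. The integer $M=M(K)$ is fixed in Lemma 4, and constants up to and including that lemma do not depend on it. The constant $C_0$ is chosen last.

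For an integer interval $I$, the matrix $X_I$ consists of the rows in $I$. We write $\mathbb R^S$ for the vectors supported on $S$, and $\|v\|_{(j)}=\max_{|S|\le j}\|v_S\|$. The notation $A=(1\pm\tau)B$ means $|A-B|\le\tau B$.

We use two standard facts.

- **Nets.** For $j\ge k$, at most $e^{j\ell/k}$ subsets of $\{1,\dots,p\}$ have size at most $j$. The unit sphere of a $j$-dimensional space has a net of at most $9^j$ points on which every linear or quadratic form attains at least half of its maximal absolute value.
- **Shelling.** Delete the $s$ largest entries of a vector $f$, in absolute value. What remains is a sum of $s$-sparse vectors whose Euclidean norms total at most $\|f\|_1/\sqrt s$. To see this, split the sorted entries into blocks of size $s$, and bound each entry by the mean absolute entry of the preceding block.

**Lemma 1.** Let $\Pi$ project onto a uniformly random $j$-dimensional subspace of $\mathbb R^N$. For unit vectors $f,f'$, put $V=Nf^\top\Pi f'-jf^\top f'$. Then
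$$\mathbb Ee^{\theta V}\le e^{2j\theta^2}\qquad(|\theta|\le1/4).$$
Consequently $\mathbb P(|V|\ge\vartheta j)\le2e^{-j\vartheta^2/8}$ for $0<\vartheta\le1$, and $\|V\|_{L^\nu}\le C\sqrt{j\nu}$ for $1\le\nu\le j$.

*Proof.* The variable $U=f^\top\Pi f$ has the law of $\chi_j^2/(\chi_j^2+\chi^2_{N-j})$, and this ratio is independent of its denominator. Hence $NU=\mathbb E(\chi_j^2\mid U)$. When $f=f'$, Jensen's inequality gives
$$\mathbb Ee^{\theta V}\le\mathbb Ee^{\theta(\chi_j^2-j)}\le e^{2j\theta^2}.$$
In general, polarisation writes $V$ as a convex combination of one such variable and the negative of another, with weights $\|f\pm f'\|^2/4$. Convexity gives the same bound. The consequences are the usual sub-exponential tail and moment bounds. ∎

Put $\tau(j)=\frac1{10}(q/j)^{1/4}$.

**Lemma 2.** Suppose $q\ge C_0\ell$ and $\min(m,\Delta)\ge C_0q$, with $C_0$ large in terms of $M$. With probability at least $1-Ce^{-cq}$, both of the following hold.

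**(D1)** For every interval $I=(i,i']$ with $|I|\ge t_0$ and an endpoint in $\{0,z,n\}$, and every $3s$-sparse $v$,
$$\|X_Iv\|^2=(1\pm\tau(|I|))\,|I|\,v^\top\Sigma v.$$

**(D2)** Let $|S|\le3s$ and $1\le t<n$. Let $w=D_tXu+D_zXv+w'$, where $u,v\in\mathbb R^S$ and $w'$ is supported on the first and last $t_0$ coordinates. For all such $S$, $t$ and $w$,
$$\|Pw\|^2=(1\pm\tau(m))\,\eta\min_{v_*\in\mathbb R^S}\|w-Xv_*\|^2 .$$

*Proof.* In (D1) there are at most four intervals of each length. Chi-squared tails and nets bound the failure probability by
$$8e^{10M\ell}\sum_{j\ge t_0}e^{-c\sqrt{qj}}\le Ce^{-cq}.$$

For (D2), fix $S$ and $t$, and condition on the columns $X^S$ indexed by $S$. The other columns equal $X^S\Lambda+G$, where $\Lambda$ is deterministic and $G$ is independent of $X^S$ with i.i.d. centred Gaussian rows. The law of $G$ is invariant under every rotation that fixes $\operatorname{col}(X^S)$ pointwise. So $\operatorname{col}(X)^\perp$ is a uniform $m$-dimensional subspace of $\operatorname{col}(X^S)^\perp$.

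The admissible vectors $w$ now form a fixed space of dimension at most $6s+2t_0$. Project this space onto $\operatorname{col}(X^S)^\perp$ and apply Lemma 1 on a net. This gives the claim with relative error $\tau(m)/2$ and with $\eta$ replaced by $m/(n-|S|)=(1\pm\tau(m)/4)\eta$. After a union bound over $S$ and $t$, the failure probability is at most
$$2n\,e^{3M\ell}\,9^{6s+2t_0}e^{-c\sqrt{qm}}.$$
Since $\log n\le\log(2mp)\le\log m+\ell$, this is at most $Ce^{-cq}$ for large $C_0$. ∎

For $t\le z$ we always write $h=z-t$ and $J=(t,z]$.

**Lemma 3.** Work on the event of Lemma 2. Let $u,v\in\mathbb R^S$ with $|S|\le3s$, let $t\le z$, and put $a=\|W_tu-W_zv\|$.

(a) If $t\ge t_0$, then
$$\|W_tu\|^2=(1\pm\tau(m))(1\pm\tau(\Delta_t))\,\eta\,\frac{t(n-t)}n\,u^\top\Sigma u\asymp\eta\Delta_t\|u\|^2.$$

(b) If $h\le\Delta/2$, then $a\ge c\sqrt{\eta\Delta}\,\|u-v\|$ and
$$\sqrt{(1-\tau(m))\eta}\,\|X_Jv\|\le\Big(1+C\sqrt{(h+t_0)/\Delta}\Big)a .$$
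If also $u=v$, then $a^2\le(1+\tau(m))\eta\|X_Jv\|^2$.

(c) If $h>\Delta/2$ and $t\ge t_0$, then $a\ge c\sqrt\eta\,\big(\sqrt{t\wedge h}\,\|u\|+\sqrt\Delta\,\|v\|\big)$.

(d) If $t<t_0$, then for every $d\in\mathbb R^p$,
$$\|W_td-W_zv\|\ge c\sqrt\eta\,\big(\|D_tXd\|+\sqrt\Delta\,\|v\|\big).$$

*Proof.* Part (a) follows from (D1), (D2) and the identity
$$\min_{v_*\in\mathbb R^S}\big\{t\|\Sigma^{1/2}(u-v_*)\|^2+(n-t)\|\Sigma^{1/2}v_*\|^2\big\}=\frac{t(n-t)}n\,u^\top\Sigma u .$$

By (D2), $a^2=(1\pm\tau(m))\eta A^2$, where for a minimising $v_*\in\mathbb R^S$,
$$A^2=\|X_{(0,t]}(u-v-v_*)\|^2+\|X_J(v+v_*)\|^2+\|X_{(z,n]}v_*\|^2.$$

In case (b), we have $t\ge\Delta/2\ge t_0$. So (D1) gives $\sqrt\Delta(\|u-v-v_*\|+\|v_*\|)\le CA$, which proves the first claim. Applying (D1) to $(t-t_0,z]$ gives
$$\|X_Jv\|\le A+C\sqrt{h+t_0}\,\|v_*\|,$$
which proves the second. For the third, compare with $v_*=0$.

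In case (c), (D1) gives
$$\sqrt t\,\|u-v-v_*\|+\sqrt h\,\|v+v_*\|+\sqrt\Delta\,\|v_*\|\le CA,$$
and the triangle inequality finishes the proof.

In case (d), apply (D2) with $w'=D_tXd$. The corresponding minimum is
$$A^2=\|w'-D_{t_0}X(v+v_*)\|^2+\|X_{(t_0,z]}(v+v_*)\|^2+\|X_{(z,n]}v_*\|^2.$$
Thus $\sqrt\Delta(\|v+v_*\|+\|v_*\|)\le CA$. It follows that $\|w'\|\le A+C\sqrt{t_0}\,\|v+v_*\|\le CA$. ∎

## 4. The Lasso at the true location

Let $d_0$ be the minimiser of $F(z,\cdot)$ with least Euclidean norm. Define
$$r=PY-W_zd_0,\qquad G_t=W_t^\top r=\sum_{i\le t}x_ir_i,\qquad T=\{j:|G_{z,j}|>\lambda_z/2\}.$$
The optimality conditions give
$$\|G_z\|_\infty\le\lambda_z,\qquad\langle G_z,d_0\rangle=\lambda_z\|d_0\|_1,\qquad\operatorname{supp}d_0\subseteq T. \tag{3}$$
The first two parts of the next lemma follow standard Lasso arguments [9, 10].

**Lemma 4.** Assume (2). For a suitable $M=M(K)$, there is an event $\mathcal E$ of probability at least $1-Ce^{-cq}-\pi_\sigma$ on which (D1) and (D2) hold, $\hat\sigma\in[1/3,3]$, and:

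**(L1)** $\|W_z(d_0-\delta)\|^2+\eta\Delta\|d_0-\delta\|^2\le Cq$.

**(L2)** $|T|\le s$.

**(L3)** For $I=(0,z]$, $(z,n]$, $(0,t_0]$ and $(n-t_0,n]$,
$$\|r_I\|=\big(1\pm C\tau(m\wedge|I|)\big)\sqrt{\eta|I|}.$$

*Proof.* Write $W=W_z$, $\lambda=\lambda_z$, $\zeta=W^\top\varepsilon$ and $f=d_0-\delta$. Condition on a design satisfying Lemma 2. For a $k$-sparse unit vector $v$, the variable $\langle\zeta,v\rangle$ is centred normal with variance at most $C\eta\Delta$. A net argument gives $\|\zeta\|_{(k)}\le\sqrt{q\eta\Delta}/12$ outside probability $Ce^{-cq}$. When $\hat\sigma\ge1/3$, this implies $\|\zeta\|_{(k)}\le\lambda\sqrt k/4$.

*(L1).* Let $S_0$ be the union of $\operatorname{supp}\delta$ and the $k$ largest coordinates of $\zeta$. Off $S_0$ we have $|\zeta_j|\le\lambda/4$. The inequality $F(z,d_0)\le F(z,\delta)$ gives
$$\|Wf\|^2\le2\langle\zeta,f\rangle+2\lambda(\|f_{S_0}\|_1-\|f_{S_0^c}\|_1),$$
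and hence
$$\|Wf\|^2+\lambda\|f_{S_0^c}\|_1\le4\lambda\sqrt k\,\|f_{S_0}\|. \tag{4}$$

Let $f'$ retain the entries of $f$ in $S_0$ and the $s$ largest other entries. By shelling and (4), $f-f'$ is a sum of $s$-sparse vectors whose norms total at most $4\|f'\|/\sqrt M$. Lemma 3(a) gives
$$\|Wf\|\ge(c-C/\sqrt M)\sqrt{\eta\Delta}\,\|f'\|.$$
For large $M$, therefore, $\|Wf\|\ge c\sqrt{\eta\Delta}\,\|f\|$. Substituting into (4) yields $\|Wf\|^2\le C\sqrt q\,\|Wf\|$, and (L1) follows.

*(L2).* By Lemma 3(a) and (L1),
$$\|\zeta-G_z\|_{(s)}=\|W^\top Wf\|_{(s)}\le C\lambda\sqrt k .$$
If $|T|>s$, then at least $s-k$ entries of $\zeta-G_z$ exceed $\lambda/4$ in absolute value. This forces $M-1\le16C^2$, which is false for large $M$. We now fix $M$.

*(L3).* We have $r=P\varepsilon-Wf$. The vector $P\varepsilon$ is rotation invariant and $\|P\varepsilon\|^2\sim\chi_m^2$. By Lemma 1, outside probability $Ce^{-cq}$,
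$$\|(P\varepsilon)_I\|^2=(1\pm\tau(m))(1\pm\tau(|I|))\,\eta|I|.$$
For a unit vector $w$ supported on $I$, Lemma 1 with $\theta=1/4$ gives
$$\mathbb P\big(n\,w^\top Pw\ge2m+13|I|\big)\le e^{-13|I|/4}.$$
Let $P_I$ consist of the rows of $P$ in $I$. A net then gives $\|P_I\|_{\rm op}^2\le C(m+|I|)/n$ outside probability $e^{-|I|}$. Since $Wf=PWf$, we obtain
$$\|(Wf)_I\|^2\le Cq\,\frac{m+|I|}n=C\eta|I|\Big(\frac q{|I|}+\frac qm\Big).$$
The triangle inequality proves (L3). ∎

On $\mathcal E$ we have $\|d_0-\delta\|^2\le C\rho^2q/(\kappa\Delta)$. Together with (L2), this gives
$$\|d_0\|\asymp\rho,\qquad\lambda_z\|d_0\|_1\le C\sqrt{q\kappa\Delta}. \tag{5}$$

## 5. Comparing other locations with $z$

Reversing time maps $(\beta,\delta,z)$ to $(\beta+\delta,-\delta,n-z)$. Because $PX=0$, it maps $F(t)$ to $F(n-t)$. It therefore suffices to study $t<z$. Define
$$B_t=G_t-\frac tzG_z,\qquad\omega_t=\|B_t\|_{(k)},\qquad\alpha_t=\sqrt\eta\,\|X_Jd_0\|.$$
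For $3s$-sparse $v$ we have $|\langle B_t,v\rangle|\le C\omega_t\|v\|$. Expanding the square and using (3) gives the exact identity
$$F(t,d)-F(z)=\|W_td-W_zd_0\|^2+2\{\lambda_t\|d\|_1-\langle G_t,d\rangle\}. \tag{6}$$

**Lemma 5.** Work on $\mathcal E$. Suppose $t_0\le t<z$ and $\omega_t\le\sqrt{q\eta\Delta_t}/12$. For every $d\in\mathbb R^p$ there is a vector $u$ with $|T\cup\operatorname{supp}u|\le3s$ such that, with $a=\|W_tu-W_zd_0\|$ and $b=\|W_t(d-u)\|$,
$$\begin{aligned}F(t,d)-F(z)&\ge(a-b)^2+c\sqrt q\,b-2\langle B_t,u\rangle\\&\ge c\,a\min(a,\sqrt q)-2\langle B_t,u\rangle.\end{aligned} \tag{7}$$

*Proof.* Let $T'$ be the union of $T$ and the $k$ largest coordinates of $B_t$. Let $u$ retain the entries of $d$ in $T'$ and the $s$ largest other entries.

The function $t\mapsto\lambda_t$ is concave and vanishes at zero, so $(t/z)\lambda_z\le\lambda_t$. Hence the entries of $(t/z)G_z$ are bounded in absolute value by $\lambda_t$, and by $\lambda_t/2$ off $T'$. Also $|B_{t,j}|\le\omega_t/\sqrt k\le\lambda_t/4$ off $T'$. Write
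$$\langle G_t,d\rangle=\tfrac tz\langle G_z,d\rangle+\langle B_t,d-u\rangle+\langle B_t,u\rangle.$$
These bounds then give
$$\lambda_t\|d\|_1-\langle G_t,d\rangle\ge\tfrac14\lambda_t\|d_{T'^c}\|_1-\langle B_t,u\rangle .$$

Shelling and Lemma 3(a) give $b\le C\sqrt{\eta\Delta_t/s}\,\|d_{T'^c}\|_1$. Thus $\lambda_t\|d_{T'^c}\|_1\ge c\sqrt q\,b$. Since $\|W_td-W_zd_0\|\ge|a-b|$, the first inequality follows from (6). For the second, consider $b\le a/2$ and $b>a/2$ separately. ∎

When $h\le\Delta/2$, Lemma 3(b) also gives
$$a\ge c\alpha_t,\qquad|\langle B_t,u-d_0\rangle|\le C\frac{\omega_t}{\sqrt{\eta\Delta}}\,a. \tag{8}$$

**Lemma 6.** There is $c_*=c_*(K)>0$ such that, on $\mathcal E$, we have $F(t)>F(z)$ in each of the following cases.

(i) $t<t_0$.

(ii) $t\ge t_0$, $h>\Delta/2$ and $\omega_t\le c_*\sqrt{q\eta(t\wedge h)}$.

(iii) $1\le h\le\Delta/2$, $\alpha_t>0$ and
$$\frac{|\langle B_t,d_0\rangle|}{\alpha_t}+\frac{\omega_t}{\sqrt{\eta\Delta}}\le c_*\min(\alpha_t,\sqrt q).$$

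*Proof.* Let $d$ minimise $F(t,\cdot)$.

(i) Put $x=\|D_tXd\|$. By (L3), $\langle G_t,d\rangle\le\|r_{(0,t_0]}\|\,x\le C\sqrt{\eta q}\,x$. Then (5), (6) and Lemma 3(d) give
$$F(t)-F(z)\ge c\eta x^2+c\kappa\Delta-C\sqrt{\eta q}\,x\ge c\kappa\Delta-Cq>0.$$

(ii) Lemma 5 applies because $t\wedge h\le\Delta_t$. Lemma 3(c) gives $a\ge c\sqrt{\kappa\Delta}\ge\sqrt q$ and $|\langle B_t,u\rangle|\le Cc_*\sqrt q\,a$. So (7) is positive for small $c_*$.

(iii) Lemma 5 applies because $\Delta_t\ge\Delta/2$. By (7) and (8),
$$F(t)-F(z)\ge a\Big\{c\min(\alpha_t,\sqrt q)-C\frac{|\langle B_t,d_0\rangle|}{\alpha_t}-C\frac{\omega_t}{\sqrt{\eta\Delta}}\Big\},$$
which is positive for small $c_*$. ∎

## 6. Random rotations and the proof of Theorem 1

Let $O$ be a Haar-distributed orthogonal $N\times N$ matrix, with $N\ge2$. For fixed $f,f'\in\mathbb R^N$ and $1\le j\le N$, define
$$V_j(f,f')=\sum_{i\le j}(Of)_i(Of')_i-\frac jNf^\top f'.$$

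**Lemma 7.** Let $\|f\|,\|f'\|\le\sqrt N$, and let $H\ge1$ be an integer.

(a) For $0<\vartheta\le1$,
$$\mathbb P\big(\exists j\ge H:|V_j(f,f')|\ge\vartheta j\big)\le2e^{-H\vartheta^2/8}.$$

(b) Suppose $A\in\mathbb R^{N\times p}$ satisfies $\|Av\|\le\sqrt N$ for all $k$-sparse unit vectors $v$. Let $V_j^*$ be the supremum of $|V_j(Av,f)|$ over these $v$. Then $\|V_j^*\|_{L^\nu}\le C\sqrt{j(\ell+\nu)}$ for $1\le\nu\le j$. Moreover, for $x\ge1$,
$$\mathbb P\big(\exists j\ge H:V_j^*>C\sqrt{j(\ell+x)}\big)\le2e^{-H}+(1+\log_2N)e^{-x}.$$

*Proof.* The rows of $O$ are exchangeable, and running averages of exchangeable integrable vectors form a reverse martingale. So $V_j/j$ is a reverse martingale and $V_j^*/j$ is a reverse submartingale.

For (a), apply Doob's inequality to $\exp\{\pm\vartheta HV_j/(4j)\}$, and use Lemma 1 at $j=H$.

For (b), we may assume $\|f\|=\sqrt N$. Write $Av=c_vf+f_v$, where $|c_v|\le1$, $f_v\perp f$ and $\|f_v\|\le\sqrt N$. Let $w$ retain the first $j$ coordinates of $Of$. Then
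$$V_j(Av,f)=c_vV_j(f,f)+\langle Of_v,w\rangle,\qquad\|w\|^2=j+V_j(f,f).$$
Given $Of$, the vector $Of_v$ is uniform on a sphere of radius at most $\sqrt N$ in $(Of)^\perp$. Hence $\langle Of_v,w\rangle$ is conditionally sub-Gaussian with variance proxy $2\|w\|^2$. Its maximal absolute value over a net of at most $e^{4\ell}$ points has conditional $L^\nu$ norm at most $C\|w\|\sqrt{\ell+\nu}$. Lemma 1 gives $\|V_j(f,f)\|_{L^\nu}\le C\sqrt{j\nu}\le Cj$, and the moment bound follows.

Now take $j=2^iH$ and $\nu=j\wedge x$. By Doob's inequality, outside probability $e^{-\nu}\le e^{-j}+e^{-x}$,
$$\max_{j'\ge j}V_{j'}^*/j'\le C\sqrt{(\ell+x)/j}.$$
Use this for $j\le j'<2j$, and sum the failure probabilities over $i$. ∎

**The rotation.** Draw $(X^\circ,\varepsilon^\circ)$ from the model. Independently, draw independent Haar matrices $O_1,O_2$ of sizes $z$ and $n-z$, and put $O=\operatorname{diag}(O_1,O_2)$. We realise the data as
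$$(X,\varepsilon)=(OX^\circ,O\varepsilon^\circ),$$
which has the correct law. Since $O$ commutes with $D_z$,
$$Y=OY^\circ,\qquad P=OP^\circ O^\top,\qquad W_z=OW_z^\circ,\qquad\hat\sigma=\hat\sigma^\circ .$$
The two samples therefore have the same function $F(z,\cdot)$. Consequently
$$d_0=d_0^\circ,\qquad r=Or^\circ,\qquad Xd_0=OX^\circ d_0^\circ. \tag{9}$$

**Proof of Theorem 1.** Condition on a sample $(X^\circ,\varepsilon^\circ)$ in its own good event $\mathcal E^\circ$. On $(0,z]$, the vector $X^\circ d_0$ has norm of order $\rho\sqrt z$, and $r^\circ$ has norm at most $C\sqrt{\eta z}$. Also $\|X^\circ_{(0,z]}v\|\le C\sqrt z$ for $k$-sparse unit vectors $v$. Note that
$$B_t=\sum_{i\le t}x_ir_i-\frac tzG_z=-\Big(\sum_{i\in J}x_ir_i-\frac hzG_z\Big).$$
By (9), Lemma 7 applies after rescaling, with $N=z$. We may read the indices forwards from $1$ or backwards from $z$.

Fix a small $\epsilon_0=\epsilon_0(K)>0$. Outside conditional probability $Ce^{-c(\kappa\wedge1)H}+Ce^{-cq}$, the following bounds hold:

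1. $\alpha_t^2\ge c_1\kappa h$ for all $h\ge H$, where $c_1$ does not depend on $\epsilon_0$. Use Lemma 7(a) with $\vartheta=1/2$ and $f=f'$ equal to $X^\circ_{(0,z]}d_0$ rescaled to norm $\sqrt z$.
2. $|\langle B_t,d_0\rangle|\le\epsilon_0\kappa h$ for all $h\ge H$. Use Lemma 7(a) with $\vartheta=c\epsilon_0\sqrt{\kappa\wedge1}$.
3. $\omega_t\le\epsilon_0\sqrt{q\eta h}$ for all $h\ge H$, and $\omega_t\le\epsilon_0\sqrt{q\eta t}$ for all $t_0\le t<z$. Use Lemma 7(b) in both directions with $x=c\epsilon_0^2q$. For large $C_0$, (2) ensures that $\ell\le x$ and $1+\log_2n\le e^{x/2}$.

Suppose these bounds and $\mathcal E$ hold, and let $t\le z-H$. If $h>\Delta/2$, then case (i) or (ii) of Lemma 6 applies. If $h\le\Delta/2$, we use (5), the bound $|\langle B_t,d_0\rangle|\le C\omega_t\rho$, and $q\le\kappa\Delta$. They give, with $C$ independent of $\epsilon_0$,
$$\frac{|\langle B_t,d_0\rangle|}{\alpha_t}\le C\epsilon_0\min(\alpha_t,\sqrt q),\qquad\frac{\omega_t}{\sqrt{\eta\Delta}}\le\epsilon_0\sqrt{\frac{qh}\Delta}\le C\epsilon_0\min(\alpha_t,\sqrt q).$$
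So case (iii) applies when $\epsilon_0$ is small.

Thus $F(t)>F(z)$ for all $t\le z-H$. Time reversal handles $t\ge z+H$. The failure of $\hat\sigma\in[1/3,3]$ is one and the same event in all these applications, so $\pi_\sigma$ is counted once. This proves the tail bound.

Finally, let $\hat\sigma=\|PY\|/\sqrt m$ and $\rho\le2$. Given $X$, the variable $m\hat\sigma^2$ is noncentral chi-squared, so it is stochastically larger than $\chi_m^2$. On the event of Lemma 2, Lemma 3(a) gives $\|PY\|\le\|P\varepsilon\|+1.1\sqrt m$. Chi-squared tails now give $\pi_\sigma\le Ce^{-cq}$. ∎

## 7. Proof of Theorem 2

Here $n\to\infty$, so $q\to\infty$ and $\mathbb P(\mathcal E\cap\mathcal E^\circ)\to1$. By Theorem 1, $(\kappa\wedge1)(\hat z-z)$ is tight. Fix $R>0$. All estimates below are uniform over
$$1\le h\le H_n:=\lceil R/(\kappa\wedge1)\rceil=o(\Delta/q).$$

**Step 1: the local statistics.** Apply Lemma 7(b) with $x=q$ for $h$ above a large constant, and its moment bound for the finitely many smaller $h$. This gives $\omega_t=O_P(\sqrt{q\eta h})$, so
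$$\omega_t/\sqrt{\eta\Delta}=o_P(1). \tag{10}$$

Let $\bar g$ and $\bar r$ be the restrictions of $Xd_0$ and $r$ to $(0,z]$, listed backwards from $z$. By (D1), (L1) and (L3),
$$\|\bar g\|^2=(1+o_P(1))z\rho^2,\qquad\|\bar r\|^2=(1+o_P(1))z\eta .$$
By (3), $\langle\bar g,\bar r\rangle=\lambda_z\|d_0\|_1$. By (5), the cosine $\varrho$ of the angle between these vectors is $O_P(\sqrt{q/\Delta})=o_P(\sqrt{\kappa\wedge1})$.

By (9), the pair $(\bar g,\bar r)$ is uniformly rotated. We may therefore represent it as
$$\bar g=\|\bar g\|\frac\gamma{\|\gamma\|},\qquad\bar r=\|\bar r\|\Big(\varrho\frac\gamma{\|\gamma\|}+\sqrt{1-\varrho^2}\,\frac{\xi^\perp}{\|\xi^\perp\|}\Big).$$
Here $\gamma,\xi\sim N(0,I_z)$ are independent of each other and of $(X^\circ,\varepsilon^\circ)$, and $\xi^\perp=\xi-\gamma\langle\gamma,\xi\rangle/\|\gamma\|^2$.

We have $\langle\gamma,\xi\rangle/\|\gamma\|^2=O_P(z^{-1/2})=o_P(\sqrt{\kappa\wedge1})$. Kolmogorov's inequality gives $\max_{h\le H_n}|\sum_{i\le h}\gamma_i\xi_i|=O_P(\sqrt{H_n})$. Substituting into
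$$-\langle B_t,d_0\rangle=\sum_{i\le h}\bar g_i\bar r_i-\frac hz\langle\bar g,\bar r\rangle$$
and into the definition of $\alpha_t$, we obtain
$$\alpha_t^2=(1+o_P(1))\,\kappa\sum_{i\le h}\gamma_i^2,\qquad-\langle B_t,d_0\rangle=\sqrt\kappa\sum_{i\le h}\gamma_i\xi_i+o_P(\sqrt{\kappa\vee1}). \tag{11}$$
The same holds to the right of $z$, with independent Gaussian variables because $O_1$ and $O_2$ are independent.

**Step 2: part (c).** If $\kappa\to\infty$, then $H_n$ is eventually constant. By (11), $\alpha_t\to\infty$ in probability and $|\langle B_t,d_0\rangle|/\alpha_t=O_P(1)$. With (10), case (iii) of Lemma 6 holds for all $h\le H_n$ with probability tending to one. Tightness gives (c).

**Step 3: expansion of the criterion.** Now let $\kappa$ be bounded. Then $\alpha_t$ and $\langle B_t,d_0\rangle$ are $O_P(1)$. Take $d=d_0$ in (6), and note that $\lambda_t-(t/z)\lambda_z\le2\lambda_zh/\Delta$. Lemma 3(b) and (5) give
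$$F(t)-F(z)\le(1+o(1))\alpha_t^2-2\langle B_t,d_0\rangle+C\kappa h\sqrt{q/(\kappa\Delta)}. \tag{12}$$
The last term is $o(1)$, and the whole right side is $O_P(1)$.

For the reverse inequality, apply Lemma 5 to a minimiser of $F(t,\cdot)$. This is permitted by (10). Using (8),
$$F(t)-F(z)\ge(a-b)^2+c\sqrt q\,b-2\langle B_t,d_0\rangle-o_P(1)\,a. \tag{13}$$
Together, (12) and (13) imply $c\,a\min(a,\sqrt q)\le O_P(1)+o_P(1)\,a$. Hence $a=O_P(1)$, and then $b=O_P(q^{-1/2})=o_P(1)$. Lemma 3(b) gives $a\ge(1-o(1))\alpha_t$. So the bounds (12) and (13) agree up to $o_P(1)$, and (11) yields
$$F(z-h)-F(z)=\sum_{i\le h}\big(\kappa\gamma_i^2+2\sqrt\kappa\,\gamma_i\xi_i\big)+o_P(1). \tag{14}$$
The analogous expansion, with independent variables, holds for $F(z+h)-F(z)$.

**Step 4: parts (a) and (b).** The walk $\Gamma$ has continuously distributed increments and drifts to $+\infty$ on both sides. Its minimiser is thus almost surely unique, and (14) with tightness proves (b).

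If $\kappa\to0$, Donsker's theorem and (14) show that $F(z+\lfloor x/\kappa\rfloor)-F(z)$ converges weakly, in the uniform norm on compact sets, to $|x|-2\mathbb B(x)$. This process has an almost surely unique minimiser. Tightness and the argmax theorem [11, Theorem 3.2.2] prove the limit in (a).

Finally, (3), (L1) and Lemma 3(a) give
$$\|PY\|^2-F(z)=\|W_zd_0\|^2=(1+o_P(1))\,\kappa\,\frac{z(n-z)}n ,$$
which diverges. Since $F(z)-F(\hat z)=O_P(1)$ and $|\hat z-z|=o_P(\Delta)$, we get $\hat\kappa/\kappa\to1$ in probability whenever $\hat\sigma\to1$ in probability. ∎

## 8. Proof of Theorem 3

**Reduction to the sketch.** Fix a finitely supported prior on $(z,\delta)$, and give $\beta$ an independent $N(0,\varsigma^2I)$ prior. The data are equivalent to $(X,PY,\beta+\chi)$, where
$$\chi=(X^\top X)^{-1}X^\top(D_zX\delta+\varepsilon).$$
The tuple $(z,X,PY,\chi)$ is independent of $\beta$. Replacing $\beta+\chi$ by $\beta$ thus changes the joint law of $z$ and the data by at most $\mathbb E\min(1,\|\chi\|/\varsigma)$ in total variation. This tends to zero as $\varsigma\to\infty$. It therefore suffices to bound the Bayes risk of randomised estimators based on $(X,PY)$.

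For fixed $\delta$, the argument of Lemma 2 shows that, given $X\delta$, the range of $P$ is uniform in $(X\delta)^\perp$. Hence $\mathbb E(P\mid X\delta)\preceq\frac m{n-1}I\preceq2\eta I$. With the convention $W_0=0$, it follows that
$$\mathbb E\|(W_t-W_{t'})\delta\|^2\le2\kappa|t-t'|. \tag{15}$$

**Part (a).** Fix $\delta$, and compare $z=\Delta_0$ with $z=\Delta_0+2H$. By (15), the Kullback–Leibler divergence between the two laws of $(X,PY)$ is at most $2\kappa H$. The Bretagnolle–Huber inequality states that $Q_0(E)+Q_1(E^c)\ge\frac12e^{-\mathrm{KL}(Q_0,Q_1)}$ for every event $E$. Apply it to $E=\{|\tilde z-\Delta_0|\ge H\}$.

**Part (b).** The assumptions imply $\ell\to\infty$ and $\kappa\to0$. Take $k$ disjoint blocks of $w=\lfloor p/k\rfloor$ coordinates. Under the prior, $\delta$ has one uniformly placed entry $\pm\rho/\sqrt k$ in each block, with all positions and signs independent and uniform.

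Put $z=2\Delta_0$ and $t=z-h$, where $h=2j\lceil R/\kappa\rceil$ for a fixed integer $j\ge1$. Then $h\to\infty$, $h=o(\Delta_0)$ and $\kappa h=O(1)$.

We claim that the laws of $(X,PY)$ with the change at $z$ and at $t$ are at total variation distance $o(1)$. This suffices. The locations for $j=0,\dots,N$ have disjoint success events, so the average success probability is at most $1/(N+1)+o(1)$, and $N$ is arbitrary.

*Step 1: a more informative experiment.* Let $U=W_z-W_t$, and let $\varepsilon',\varepsilon''\sim N(0,I_n/2)$ be independent. Reveal $X$ together with
$$Z_1=W_z\delta+P\varepsilon',\qquad Z_2=\begin{cases}P\varepsilon''&\text{if the change is at }z,\\-U\delta+P\varepsilon''&\text{if the change is at }t.\end{cases}$$
In both cases $(X,Z_1+Z_2)$ has the law of $(X,PY)$. The law of $(X,Z_1)$ is the same in both cases. Let $\delta'$ be a conditionally independent copy of $\delta$ given $(X,Z_1)$.

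*Step 2: the two copies are nearly orthogonal.* By data processing and (15), their mutual information satisfies
$$I(\delta;\delta')\le I(\delta;Z_1\mid X)\le\mathbb E\|W_z\delta\|^2\le2\kappa z=o(\ell).$$

Under the product $Q$ of their marginal laws, $k\langle\delta,\delta'\rangle/\rho^2$ is a sum of $k$ independent variables. Each equals $\pm1$ with probability $1/(2w)$ apiece, and is zero otherwise. Fix $\vartheta>0$ and let $E=\{|\langle\delta,\delta'\rangle|\ge\vartheta\rho^2\}$. Hoeffding's inequality and the Chernoff bound with parameter $\log w$ give
$$Q(E)\le2\exp\big[-k\max\{\vartheta^2/2,\ \vartheta\log w-1/2\}\big]\le2e^{-c_\vartheta\ell}.$$
The last step uses $\log(ep/k)\le2+\log w$. Data processing applied to the indicator of $E$ gives
$$\mathbb P(E)\log\frac1{Q(E)}\le I(\delta;\delta')+\log2.$$
Thus $\mathbb P(E)\to0$, that is, $\langle\delta,\delta'\rangle=o_P(\rho^2)$.

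*Step 3: their images are nearly orthogonal.* Apply Lemmas 2 and 3(b) with $M=1$ and $q=\sqrt{\ell\min(m,\Delta_0)}$. Uniformly over $2k$-sparse $v$,
$$\|Uv\|^2=(1+o_P(1))\,\eta\|X_Jv\|^2,\qquad\|X_{(0,z]}v\|^2=(1+o_P(1))\,z\|v\|^2.$$

Rotating the first $z$ rows of $(X,Z_1)$ preserves its joint law with $\delta$, and leaves the posterior of $\delta$ unchanged. So the law of $(X,\delta,\delta')$ is invariant under these rotations. Since $h\to\infty$, Lemma 1 gives
$$\|X_Jv\|^2=(1+o_P(1))\frac hz\|X_{(0,z]}v\|^2\qquad\text{for }v\in\{\delta,\ \delta+\delta',\ \delta-\delta'\}.$$
By polarisation and Step 2,
$$\|U\delta\|^2=(1+o_P(1))\kappa h,\qquad\langle U\delta,U\delta'\rangle=o_P(1).$$

*Step 4: conclusion.* In the definition of $Z_2$, replace $U\delta$ by
$$\mu(\delta)=U\delta\,\mathbf 1\{\|U\delta\|^2\le2\kappa h\}.$$
By Step 3, this changes the law by $o(1)$ in total variation. Given $(X,Z_1)$, the chi-squared divergence of the resulting Gaussian mixture from $N(0,P/2)$ is
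$$\mathbb E\big[e^{2\langle\mu(\delta),\mu(\delta')\rangle}\mid X,Z_1\big]-1.$$
The exponent is bounded by $4\kappa h=O(1)$ and tends to zero in probability. The expected divergence therefore tends to zero, and so does the total variation distance. This proves the claim. ∎
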